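\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short proof of uniqueness for polyharmonic operators with non-smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Brown and Gauthier: the Cauchy data for a
first order perturbation of $(-\Delta)^m$ determine the coefficients, even when these
lie in Sobolev spaces of negative order. An elementary a priori estimate takes the
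place of the Green's operator, and one family of complex geometrical optics solutions
is enough. The proof applies to every $m\geq 2$, including the cases $m=2,3$ where
the original argument has a gap.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a simple solution of an inverse boundary value problem for the
operator
\begin{equation}\label{eq:L}
L=(-\Delta)^m+Q\cdot D+q,\qquad D=-i\nabla,\quad m\geq 2,
\end{equation}
in a bounded domain $\Omega\subset\R^d$, $d\geq 3$. The coefficients $Q$ and $q$ are
distributions. A solution of $Lu=0$ has Navier boundary values $(-\Delta)^ku$,
$0\leq k\leq m-1$. These and their outer normal derivatives make up its Cauchy data
\begin{equation}\label{eq:data}
\Big(u,\ \frac{\partial u}{\partial\nu},\ \dots,\ (-\Delta)^{m-1}u,\
\frac{\partial}{\partial\nu}(-\Delta)^{m-1}u\Big)\Big|_{\partial\Omega}.
\end{equation}
We want to show that the space of all such data determines $Q$ and $q$.

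Some history will put the result in context. Problems of this type go back to
Calder\'on \cite{Cal}. Sylvester and Uhlmann \cite{SU} proved uniqueness for smooth
conductivities by means of complex geometrical optics (CGO) solutions. Haberman and
Tataru \cite{HT} reached $C^1$ conductivities by working in spaces adapted to the
conjugated Laplacian and averaging over the complex frequency. Later advances are due
to Haberman \cite{Hab}, to Caro and Rogers \cite{CR} and, in a recent preprint on
$W^{1,d}$ conductivities, to Chen, Jiang, Liu and Tao \cite{CJLT}.

For the operator \eqref{eq:L}, uniqueness with regular coefficients is due to
Krupchyk, Lassas and Uhlmann \cite{KLU}. Assylbekov \cite{As} and Assylbekov and Iyer
\cite{AI} allowed $q$ to have order $-s$ with $s<m/2$. Brown and Gauthier \cite{BG}
brought in the method of Haberman and Tataru and stated the theorem below, in which
$s<m/2+1$. Brown, Faraco and Gauthier \cite{BFG} extended that approach to terms of
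higher order. They also report that a condition was overlooked in \cite{BG}, so that
the proof given there requires $m\geq 4$ when a first order term is present. (Their
own theorem includes $m=3$ with $s=2$.) We prove the theorem as it was originally
stated. We do not know of an earlier proof of the full statement for $m=2,3$. The
spaces are defined in section \ref{sec:notation} and the Cauchy data of a weak
solution in section \ref{sec:forms}.

\begin{theorem}\label{th:main}
Let $m\geq 2$, $d\geq 3$, and let $\Omega\subset\R^d$ be a bounded domain with smooth
boundary. Assume that
\[
s<\frac m2+1,\qquad p\geq 2,\qquad \frac1p+\frac{s-m}{d}<0 .
\]
For $j=1,2$, let $L^j=(-\Delta)^m+Q^j\cdot D+q^j$, where
$q^j\in\tilde W^{-s,p}(\Omega)$ and the components of $Q^j$ belong to
$\tilde W^{1-s,p}(\Omega)$. If $L^1$ and $L^2$ have the same space of Cauchy data,
then $Q^1=Q^2$ and $q^1=q^2$.
\end{theorem}

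We keep the norms of Haberman and Tataru and their idea of averaging. The proof is
simpler than those of \cite{BG,BFG} for the following reasons.
\begin{enumerate}
\item Both papers rely on a right inverse of the conjugated Laplacian. Its
boundedness requires a Schur test, integrals that are singular on the characteristic
sphere and a dyadic estimate in four cases. We use only the fact that the Fourier
transform of a compactly supported function cannot concentrate in a thin slab
(Lemma \ref{lm:free}).
\item We construct CGO solutions for $L^1$ alone, with amplitude $1$, and test against
explicit biharmonic functions. This leaves two error terms, where \cite{BG} has eight.
\item As there is no second CGO solution to match, the complex frequency may run
along a complex line. The symbol is an affine function on this line, so no change of
variables or Jacobian estimate is needed to average it.
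\item The homotopy operators for the de Rham complex are used in \cite{BG} to
decompose the coefficients and to prove a Poincar\'e lemma. We replace the first use
by the Sobolev embedding and the second by one differentiation of $\hat Q$.
\end{enumerate}

Several of our tools come from elsewhere. Lemma \ref{lm:free} is an inequality of the
kind proved by H\"ormander for general constant coefficient operators, and
\eqref{eq:mult} is his argument for temperate weights \cite[Chapter 10]{Hor}. Caro and
Rogers \cite{CR} obtain CGO solutions by duality from an a priori estimate in the
Haberman--Tataru norms when $m=1$, and \cite{KLU,AI} do so in Sobolev norms when
$m\geq2$. Lemma \ref{lm:small} is a version of estimates in \cite{HT,BG,BFG}. Averages
over all rotations appear in \cite{Hab}. Pairing one CGO solution with a free
exponential is familiar from the reconstruction method of Nachman \cite{Nac} and
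Novikov \cite{Nov}, and linear amplitudes are used to detect the gradient part of $Q$
in \cite{KLU,BG}. We prove all that we need except for textbook facts on Sobolev
spaces.

Section \ref{sec:notation} fixes notation. Section \ref{sec:cgo} solves the conjugated
equation and section \ref{sec:avg} selects good frequencies. In section
\ref{sec:forms} we turn the hypothesis on Cauchy data into an equation on $\R^d$, and
section \ref{sec:main} completes the proof.

\section{Notation}\label{sec:notation}

From now on $m$, $d$, $s$, $p$, $\Omega$ and all coefficients are as in Theorem
\ref{th:main}. We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The pairing
$\langle\cdot,\cdot\rangle$ and the dot product on $\C^d$ are bilinear. The notation
$a\lesssim b$ means $a\leq Cb$, where $C$ never depends on the large parameters
$z$, $\tau$ and $T$ introduced below.

For $t\in\R$ and $1<p<\infty$, the space $W^{t,p}=W^{t,p}(\R^d)$ has the norm
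$\|(1-\Delta)^{t/2}f\|_{L^p}$. Its elements supported in $\bar\Omega$ form
$\tilde W^{t,p}(\Omega)$, and the restrictions of its elements to $\Omega$ form
$W^{t,p}(\Omega)$. Functions in $W^{m,2}_0(\Omega)$, the closure of
$C_0^\infty(\Omega)$ in $W^{m,2}(\Omega)$, are extended by zero to $\R^d$. Recall that
the Schwartz space $\mathcal S$ is dense in $W^{t,p}$, that $W^{t,p}\subset L^\infty$
if $t>d/p$, and that $\tilde W^{t,p}(\Omega)\subset W^{t,2}$ if $p\geq2$.

The condition $m-s>d/p$ enters through the following inequality.

\begin{lemma}\label{lm:coef}
Let $f=q$ and $n=m$, or let $f$ be a component of $Q$ and $n=m-1$. For each
$\epsilon>0$ there is a constant $C_\epsilon$ such that
\[
|\langle f,g\rangle|\leq\epsilon\sum_{|\alpha|\leq n}\|D^\alpha g\|_{L^1}
+C_\epsilon\|g\|_{L^1},\qquad g\in\mathcal S .
\]
\end{lemma}

\begin{proof}
In both cases $f\in W^{t-n,p}$ with $t=m-s>d/p$. By density we may write
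$f=f_0+(1-\Delta)^nG$ with $f_0\in\mathcal S$ and $G$ as small as we like in
$W^{t+n,p}$. Then $D^\alpha G$ is small in $L^\infty$ for $|\alpha|\leq n$. Expanding
$(1-\Delta)^n$ and integrating by parts gives
$\langle f,g\rangle=\int f_0g+\sum_{|\alpha|\leq n}c_\alpha\int D^\alpha G\,D^\alpha g$
with fixed constants $c_\alpha$, and the lemma follows.
\end{proof}

Put $V=Q\cdot D+q$. By the lemma, the product rule and the Cauchy--Schwarz inequality,
\[
\langle Vu,v\rangle=\langle Q,vDu\rangle+\langle q,uv\rangle
\]
extends from $\mathcal S$ to a bounded bilinear form on $W^{m,2}$. A function in
$W^{m,2}$ that vanishes in $\Omega$ is a limit of functions in
$C_0^\infty(\R^d\setminus\bar\Omega)$ \cite[Theorem 3.29]{McL}, so this form depends
only on the restrictions of $u$ and $v$ to $\Omega$. Thus it is defined on
$W^{m,2}(\Omega)$, and $Vu$ is a distribution on $\R^d$ supported in $\bar\Omega$.

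Let $B_0(u,v)$ be $\int_\Omega\Delta^ku\,\Delta^kv$ if $m=2k$ and
$\int_\Omega\nabla\Delta^ku\cdot\nabla\Delta^kv$ if $m=2k+1$. For $u,v\in W^{m,2}$,
integration by parts gives
\begin{equation}\label{eq:parts}
B_0(u,v)=\langle(-\Delta)^mu,v\rangle\qquad
\mbox{if $u$ or $v$ lies in $W^{m,2}_0(\Omega)$.}
\end{equation}
The bilinear form of $L$ is $B(u,v)=B_0(u,v)+\langle Vu,v\rangle$. We call
$u\in W^{m,2}(\Omega)$ a \emph{weak solution} of $Lu=0$ if $B(u,v)=0$ for all
$v\in W_0^{m,2}(\Omega)$. By \eqref{eq:parts}, this just says that $Lu=0$ in $\Omega$
in the sense of distributions.

\section{CGO solutions and $X_\zeta$ spaces}\label{sec:cgo}

Let $\mathcal V$ be the set of vectors $\mu=\mu_1+i\mu_2$ with $\mu_1,\mu_2\in\R^d$
orthonormal. Our complex frequencies are
\[
\zeta=z\mu,\qquad \mu\in\mathcal V,\quad z\in\C,\quad \tau=|z|\geq1 .
\]
They satisfy $\zeta\cdot\zeta=0$ and $|\re\zeta|=|\im\zeta|=\tau$. We have
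\[
L_\zeta:=e^{-ix\cdot\zeta}Le^{ix\cdot\zeta}=P_\zeta(D)^m+V_\zeta,\qquad
P_\zeta(\xi)=|\xi|^2+2\zeta\cdot\xi,\quad V_\zeta=Q\cdot(D+\zeta)+q .
\]
Hence $u=e^{ix\cdot\zeta}(1+\psi)$ solves $Lu=0$ when
$L_\zeta\psi=-(\zeta\cdot Q+q)$. Following \cite{HT,BG}, we set
\[
\rho_\zeta(\xi)=\tau+|P_\zeta(\xi)|,\qquad
\|u\|_{X_\zeta}=\|\rho_\zeta^{m/2}\hat u\|_{L^2},\qquad
\|f\|_{Y_\zeta}=\|\rho_\zeta^{-m/2}\hat f\|_{L^2}.
\]
The spaces $X_\zeta$ and $Y_\zeta$ are $W^{m,2}$ and $W^{-m,2}$ with norms that depend
on $\zeta$. Since $P_\zeta(-\xi)=P_{-\zeta}(\xi)$, the transpose of $P_\zeta(D)$ is
$P_{-\zeta}(D)$, and $X_\zeta$ and $Y_{-\zeta}$ are dual to each other under
$\langle\cdot,\cdot\rangle$.

\begin{lemma}
For $|\alpha|\leq m$ and $\phi\in\mathcal S$ we have
\begin{align}
\|D^\alpha u\|_{L^2}&\lesssim\tau^{|\alpha|-m/2}\|u\|_{X_\zeta},\label{eq:deriv}\\
\|\phi u\|_{X_\zeta}&\lesssim\|(1+|\cdot|)^m\hat\phi\|_{L^1}\|u\|_{X_\zeta}.
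\label{eq:mult}
\end{align}
\end{lemma}

\begin{proof}
We have $\rho_\zeta\geq\tau$ everywhere and $\rho_\zeta(\xi)\geq|\xi|^2/2$ for
$|\xi|\geq4\tau$. Hence $\rho_\zeta(\xi)\gtrsim(\tau+|\xi|)^2/\tau$, which gives
\eqref{eq:deriv}. In particular $\rho_\zeta(\xi)\gtrsim\tau+|\xi|$, so
\[
\rho_\zeta(\xi+\eta)\leq\rho_\zeta(\xi)+2|\xi+\zeta||\eta|+|\eta|^2
\lesssim(1+|\eta|)^2\rho_\zeta(\xi).
\]
Now \eqref{eq:mult} follows from Young's inequality for convolutions.
\end{proof}

The next estimate is our substitute for a Green's operator.

\begin{lemma}\label{lm:free}
If $u\in W_0^{m,2}(\Omega)$, then
$\|u\|_{X_\zeta}\lesssim\|P_\zeta(D)^mu\|_{Y_\zeta}$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\{|x|<R\}$ with $R\geq1$, and rotate the coordinates so that
$\im\zeta=\tau e_1$. Put $\epsilon=2^{-m-1}/R$ and $E=\{|P_\zeta|<\epsilon\tau\}$. As
$\im P_\zeta(\xi)=2\tau\xi_1$, the set $E$ lies in the slab $|\xi_1|<\epsilon/2$. The
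Cauchy--Schwarz inequality in $x_1$ and Plancherel's theorem in the other variables
give $\int|\hat u(\xi_1,\xi')|^2\,d\xi'\leq R\|\hat u\|_{L^2}^2$ for every $\xi_1$.
Therefore
\[
\int_E\rho_\zeta^m|\hat u|^2\,d\xi\leq(2\tau)^m\epsilon R\,\|\hat u\|_{L^2}^2
\leq\frac12\|u\|_{X_\zeta}^2 .
\]
Outside $E$ we have $\rho_\zeta\leq(1+1/\epsilon)|P_\zeta|$, and so
\[
\frac12\|u\|_{X_\zeta}^2\leq\int_{\R^d\setminus E}\rho_\zeta^m|\hat u|^2\,d\xi
\lesssim\int_{\R^d}\rho_\zeta^{-m}|P_\zeta^m\hat u|^2\,d\xi .\qedhere
\]
\end{proof}

\begin{lemma}\label{lm:small}
The norm of $V_\zeta:X_\zeta\to Y_\zeta$ tends to zero as $\tau\to\infty$. The same
holds for the transpose $V_\zeta^t:X_{-\zeta}\to Y_{-\zeta}$.
\end{lemma}

\begin{proof}
Let $u,v\in\mathcal S$ with $\|u\|_{X_\zeta}=\|v\|_{X_{-\zeta}}=1$. Apply Lemma
\ref{lm:coef} to $q$ with $g=uv$, $n=m$, and to $Q_k$ with $g=v(D_k+\zeta_k)u$,
$n=m-1$. In each case the product rule and \eqref{eq:deriv} give
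$\|D^\alpha g\|_{L^1}\lesssim\tau^{|\alpha|-n}$ for $|\alpha|\leq n$. Since $n\geq1$,
we obtain $|\langle V_\zeta u,v\rangle|\lesssim\epsilon+C_\epsilon/\tau$, with an
implied constant independent of $\epsilon$. Both claims follow by duality.
\end{proof}

\begin{proposition}\label{prop:solve}
If $\tau$ is large, then
\begin{equation}\label{eq:apriori}
\|w\|_{X_\zeta}\lesssim\|L_\zeta w\|_{Y_\zeta},\qquad w\in W_0^{m,2}(\Omega).
\end{equation}
Moreover, for each $f\in Y_\zeta$ there is $\psi\in X_\zeta$ with $L_\zeta\psi=f$ in
$\Omega$ and $\|\psi\|_{X_\zeta}\lesssim\|f\|_{Y_\zeta}$.
\end{proposition}

\begin{proof}
Lemmas \ref{lm:free} and \ref{lm:small} give \eqref{eq:apriori}. Applied to
$L_\zeta^t=P_{-\zeta}(D)^m+V_\zeta^t$, they also give
$\|v\|_{X_{-\zeta}}\lesssim\|L_\zeta^tv\|_{Y_{-\zeta}}$ for $v\in C_0^\infty(\Omega)$.
Thus $L_\zeta^tv\mapsto\langle f,v\rangle$ is a well defined functional of norm
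$\lesssim\|f\|_{Y_\zeta}$ on a subspace of $Y_{-\zeta}$. By the Hahn--Banach theorem
it is represented by some $\psi$ with $\|\psi\|_{X_\zeta}\lesssim\|f\|_{Y_\zeta}$.
This means that $\langle L_\zeta\psi,v\rangle=\langle f,v\rangle$ for all
$v\in C_0^\infty(\Omega)$.
\end{proof}

\section{Average Estimate}\label{sec:avg}

The error terms in section \ref{sec:main} will be controlled by
\[
a(\zeta)=\sum_{j=1,2}\sum_\pm\|q^j\|_{Y_{\pm\zeta}},\qquad
A(\zeta)=\sum_{j=1,2}\sum_\pm\|(\tau+|D|)Q^j\|_{Y_{\pm\zeta}} .
\]
We estimate these using the conditions $s<m/2+1$ and $p\geq2$.

\begin{proposition}\label{prop:avg}
For each $\mu$ in a dense subset $\mathcal G$ of $\mathcal V$, there is a sequence
$z_n\in\C$ with $|z_n|\to\infty$ such that $a(z_n\mu)\to0$ and $A(z_n\mu)$ is bounded.
\end{proposition}

\begin{proof}
Fix $\gamma\in(0,2)$ with $2s\leq m+\gamma$. For $T\geq1$ let $M_T$ denote the mean
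over the annulus $T<|z|<2T$ with respect to area. We claim that, uniformly in $\mu$
and $\xi$ with $\mu\cdot\xi\neq0$,
\begin{equation}\label{eq:mean}
M_T\big[\rho_{z\mu}(\xi)^{-m}\big]\lesssim(T+|\xi|)^{-m}|\mu\cdot\xi|^{-\gamma}.
\end{equation}
If $|\xi|\geq8T$, this holds because $\rho_{z\mu}(\xi)\geq|\xi|^2/2$, $\gamma<m$ and
$|\mu\cdot\xi|\leq|\xi|$. If $|\xi|<8T$, we write $P_{z\mu}(\xi)=2(\mu\cdot\xi)(z-z_0)$
with $z_0$ independent of $z$, so that
\[
\rho_{z\mu}(\xi)^{-m}\leq T^{\gamma-m}|\mu\cdot\xi|^{-\gamma}|z-z_0|^{-\gamma}.
\]
Since $\gamma<2$, we have $M_T[|z-z_0|^{-\gamma}]\lesssim T^{-\gamma}$ uniformly in
$z_0$, and \eqref{eq:mean} follows.

The annulus is symmetric under $z\mapsto-z$, so \eqref{eq:mean} gives
\begin{equation}\label{eq:aA}
M_T[a^2]\lesssim\sum_j\int\frac{|\hat q^j(\xi)|^2\,d\xi}
{(T+|\xi|)^{m}|\mu\cdot\xi|^{\gamma}},\qquad
M_T[A^2]\lesssim\sum_j\int\frac{|\hat Q^j(\xi)|^2\,d\xi}
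{(T+|\xi|)^{m-2}|\mu\cdot\xi|^{\gamma}} .
\end{equation}
Give $\mathcal V$ its rotation invariant probability measure. Then
$\int_{\mathcal V}|\mu\cdot\xi|^{-\gamma}\,d\mu=c|\xi|^{-\gamma}$, where $c$ is the
mean of $|x_1+ix_2|^{-\gamma}$ over the unit sphere. This is finite, because the
homogeneous function $|x_1+ix_2|^{-\gamma}$ is locally integrable in $\R^d$. Also
$q^j\in W^{-s,2}$ and $Q^j\in W^{1-s,2}$, their Fourier transforms are smooth, and
$2s\leq m+\gamma$. Hence for $T=1$ the right sides in \eqref{eq:aA} are integrable
over $\mathcal V$. The set $\mathcal G$ where both are finite has full measure and is
therefore dense.

Let $\mu\in\mathcal G$ and $T\to\infty$. Then $M_T[a^2]\to0$ by dominated convergence,
and $M_T[A^2]$ is bounded since $m\geq2$. By Chebyshev's inequality, the annulus with
$T=n$ contains a point $z_n$ where each of $a^2$ and $A^2$ is at most three times its
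mean.
\end{proof}

\section{Cauchy data and bilinear forms}\label{sec:forms}

We define the Cauchy data of a weak solution as in \cite[section 5]{BG}. Denote the
entries of \eqref{eq:data} by $\delta_0u,\dots,\delta_{2m-1}u$. By the trace theorem
\cite[Chapters 1 and 2]{LM}, $(\delta_0,\dots,\delta_{m-1})$ maps $W^{m,2}(\Omega)$
onto $\prod_{k=0}^{m-1}W^{m-k-1/2,2}(\partial\Omega)$ with kernel
$W_0^{m,2}(\Omega)$. So if $u$ is a weak solution, $B(u,v)$ depends only on these
traces of $v$, and the remaining data of $u$ are defined by Green's formula
\begin{equation}\label{eq:green}
B(u,v)=\sum_{k=0}^{m-1}(-1)^k\langle\delta_{2m-1-k}u,\delta_kv\rangle_{\partial\Omega},
\qquad v\in W^{m,2}(\Omega).
\end{equation}
Let $V^j$ and $B^j$ be the lower order part and the bilinear form of $L^j$. We use the
Cauchy data only through the following lemma.

\begin{lemma}\label{lm:glue}
Suppose $L^1$ and $L^2$ have the same Cauchy data and $u$ is a weak solution of
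$L^1u=0$. Then there is $U\in W_0^{m,2}(\Omega)$ with $L^2U=(V^1-V^2)u$ in all of
$\R^d$.
\end{lemma}

\begin{proof}
Let $u_2$ be a weak solution of $L^2u_2=0$ with the same Cauchy data as $u$. The trace
theorem and \eqref{eq:green} give
\begin{equation}\label{eq:forms}
U:=u_2-u\in W_0^{m,2}(\Omega),\qquad
B^2(u_2,v)=B^1(u,v)\quad\mbox{for all }v\in W^{m,2}(\Omega).
\end{equation}
Subtracting $B^2(u,v)$, we find $B^2(U,v)=\langle(V^1-V^2)u,v\rangle$. For
$v\in C_0^\infty(\R^d)$ the left side is $\langle L^2U,v\rangle$, by \eqref{eq:parts}.
\end{proof}

\section{Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Write $Q=Q^1-Q^2$, $q=q^1-q^2$ and $V=V^1-V^2$. Fix $\mu\in\mathcal G$ and
$\xi\in\R^d$ with $\mu\cdot\xi=0$. Such pairs are dense among all
$(\mu,\xi)\in\mathcal V\times\R^d$ with $\mu\cdot\xi=0$: approximate $\mu$ by
$\mu'\in\mathcal G$ and project $\xi$ onto $\{\re\mu',\im\mu'\}^\perp$. Let
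$\zeta=z\mu$, where $z$ tends to infinity along the sequence of Proposition
\ref{prop:avg}.

\medskip
\noindent\emph{Step 1: an identity.}
Since $\|\zeta\cdot Q^j+q^j\|_{Y_\zeta}\lesssim A(\zeta)+a(\zeta)\lesssim1$,
Proposition \ref{prop:solve} gives a weak solution $u=e^{ix\cdot\zeta}(1+\psi)$ of
$L^1u=0$ with $\|\psi\|_{X_\zeta}\lesssim1$. Take $U$ from Lemma \ref{lm:glue} and put
$w=e^{-ix\cdot\zeta}U\in W_0^{m,2}(\Omega)$. Then
\begin{equation}\label{eq:w}
P_\zeta(D)^mw+V^2_\zeta w=\zeta\cdot Q+q+V_\zeta\psi\qquad\mbox{in }\R^d,
\end{equation}
so \eqref{eq:apriori} and Lemma \ref{lm:small} give
\begin{equation}\label{eq:wbound}
\|w\|_{X_\zeta}\lesssim\|\zeta\cdot Q+q\|_{Y_\zeta}+o(1)\lesssim1 .
\end{equation}

Let $b$ be a fixed affine function, let $\chi\in C_0^\infty(\R^d)$ equal $1$ near
$\bar\Omega$, and set
\[
\eta=\xi-\frac{|\xi|^2}{4z}\bar\mu,\qquad \phi=\chi\,b\,e^{-ix\cdot\eta}.
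\]
Because $\mu\cdot\bar\mu=2$, we have $(\zeta+\eta)\cdot(\zeta+\eta)=0$. Thus
$e^{-ix\cdot(\zeta+\eta)}$ is harmonic and its product with $b$ is biharmonic. As
$m\geq2$, it follows that $P_{-\zeta}(D)^m\phi=0$ near the support of $w$. Testing
\eqref{eq:w} against $\phi$ therefore yields
\begin{equation}\label{eq:key}
\langle\zeta\cdot Q+q,\phi\rangle
=\langle V^2_\zeta w,\phi\rangle-\langle V_\zeta\psi,\phi\rangle .
\end{equation}
Since $\phi\to\chi be^{-ix\cdot\xi}$ in $C_0^\infty(\R^d)$, multiplication by $\phi$
and by $D\phi$ is uniformly bounded on $X_\zeta$, by \eqref{eq:mult}. The duality of
$X_\zeta$ and $Y_{-\zeta}$ and the formula $\phi(D+\zeta)v=(D+\zeta)(\phi v)-vD\phi$
then give, for $v\in X_\zeta$,
\begin{equation}\label{eq:test}
|\langle q^jv,\phi\rangle|\lesssim a(\zeta)\|v\|_{X_\zeta},\qquad
|\langle Q^j\cdot(D+\zeta)v,\phi\rangle|\lesssim A(\zeta)\|v\|_{X_\zeta}.
\end{equation}

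\medskip
\noindent\emph{Step 2: $Q=0$.}
By \eqref{eq:test} and the bounds for $\psi$ and $w$, the right side of \eqref{eq:key}
is bounded. We divide by $z$ and pass to the limit to obtain
\[
\mu\cdot\widehat{bQ}(\xi)=0 .
\]
By continuity this holds for all $\mu\in\mathcal V$ and $\xi\in\R^d$ with
$\mu\cdot\xi=0$. If $e\in\R^d$ is a unit vector orthogonal to $\xi$, then since
$d\geq3$ there is a unit vector $e'$ orthogonal to both. Taking $\mu=e\pm ie'$ shows
that $e\cdot\widehat{bQ}(\xi)=0$. For $k\neq\ell$, the vector
$\xi_\ell e_k-\xi_ke_\ell$ is orthogonal to $\xi$, so the choices $b=1$ and $b=x_\ell$
give
\[
\xi_\ell\hat Q_k-\xi_k\hat Q_\ell=0,\qquad
\xi_\ell\,\partial_\ell\hat Q_k-\xi_k\,\partial_\ell\hat Q_\ell=0
\qquad\mbox{on }\R^d .
\]
Differentiate the first equation with respect to $\xi_\ell$ and subtract the second.
What remains is $\hat Q_k=0$.

\medskip
\noindent\emph{Step 3: $q=0$.}
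Return to Step 1 with $b=1$. Now that $Q=0$, \eqref{eq:wbound} shows that
$\|w\|_{X_\zeta}\lesssim a(\zeta)+o(1)\to0$, and $V_\zeta\psi=q\psi$. Hence
\eqref{eq:key} and \eqref{eq:test} give
\[
|\langle q,\phi\rangle|\lesssim\big(A(\zeta)+a(\zeta)\big)\|w\|_{X_\zeta}
+a(\zeta)\|\psi\|_{X_\zeta}\to0 .
\]
The left side tends to $|\hat q(\xi)|$. So the continuous function $\hat q$ vanishes
on a dense subset of $\R^d$, and $q=0$.
\end{proof}

\begin{remark}
1. A smooth boundary was needed only to define the Cauchy data and deduce
\eqref{eq:forms}. If we assume \eqref{eq:forms} instead, the proof applies to a
bounded Lipschitz domain and to any form $B_0$ satisfying \eqref{eq:parts}. This gives
the uniqueness theorem for bilinear forms in \cite[section 6]{BG} as well.

2. Two features of the proof allow $m=2,3$. First, the average in \eqref{eq:mean}
gains nothing at frequencies where $\mu\cdot\xi$ is small. We avoid this loss by
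choosing $\mu$ generically, whereas \cite{BG} fixes the plane of averaging in advance.
Second, when $m=2$ the quantity $A(\zeta)$ cannot tend to zero unless $Q^1=Q^2=0$,
since $\rho_\zeta\lesssim\tau$ on the unit ball. Our proof needs only that $A(\zeta)$
and $\|\psi\|_{X_\zeta}$ are bounded.
\end{remark}

\end{document}
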